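# A Schwarz lemma proof of the Collin–Hauswirth–Rosenberg finite total curvature theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collin, Hauswirth and Rosenberg proved that a properly immersed minimal surface $\Sigma$ of finite topology has total curvature $2\pi\chi(\Sigma)$ and asymptotically standard ends, when the ambient space is a finite-volume hyperbolic 3-manifold or the product of a finite-area hyperbolic surface with a circle. We give one short proof for both spaces and all types of end. The key observation is that the induced metric of an end, divided by the square of the depth in the cusp, has curvature at most $-1$. Ahlfors' Schwarz lemma then bounds the differential of a conformal parametrization, and elementary function theory determines its asymptotics.

## 1. Introduction

### The theorem

Let $N$ be a complete hyperbolic 3-manifold of finite volume, and let $M$ be a complete hyperbolic surface of finite area. As in [CHR], the cusps of $N$ are torus cusps; otherwise pass to the orientable double cover.

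Put $u=\log y$ in the half-space model. A cusp of $N$ or of $M\times\mathbb S^1$ is then $[0,\infty)\times(\mathbb R^2/\Lambda)$, for a lattice $\Lambda$, with the metric
$$g=du^2+e^{-2u}|dx|^2+dt^2 .$$

* In $M\times \mathbb S^1$, the coordinates $x,t$ are real and $\Lambda=\tau\mathbb Z\times h\mathbb Z$.
* In $N$, we have $x=(x_1,x_2)\in\mathbb R^2$ and there is no coordinate $t$. Read $t$, and its period $w$ below, as $0$ in every formula.

Let $0\ne\gamma\in\Lambda$, and let $\Pi\subset\mathbb R^3$ be an affine plane parallel to $\gamma$ and to the $u$-axis. The annulus $(\Pi\cap\{u\ge0\})/\mathbb Z\gamma$, immersed in the cusp, is a **standard end**. The vector $\gamma$ need not be primitive.

In $N$, rotate $x$ so that $\gamma$ points along the $x_1$-axis. Rename the two coordinates other than $u$ as $(\sigma,\eta)$, according to the following table. In every case $\Pi=\{\eta-\kappa\sigma=c\}$ for a constant $c$.

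| Case | Standard end | $\gamma$ | $(\sigma,\eta)$ | $\kappa$ |
|---|---|---|---|---|
| (a) | totally geodesic cusp in $N$ | $(\gamma_1,0)$ | $(x_1,x_2)$ | $0$ |
| (b) | horizontal cusp $A_{(p,0)}$ | $(p\tau,0)$ | $(x,t)$ | $0$ |
| (c) | $A_{(p,q)}$ with $q\neq0$: vertical if $p=0$, helicoidal otherwise | $(p\tau,qh)$ | $(t,x)$ | $p\tau/(qh)$ |

For $P=(u_0,x_0,t_0)$, the map
$$\phi_P(u,x,t)=\big(u-u_0,\ e^{-u_0}(x-x_0),\ t-t_0\big)$$
is an isometry of $(\mathbb R^3,g)$ taking $P$ to the origin. We call an annular end **smoothly asymptotic** to the standard end above if the following hold.

1. Some subend is $E/\mathbb Z\gamma$, where $E$ is a $\gamma$-invariant graph $\eta=F(u,\sigma)$ over a half-plane $\{u\ge u_1\}$.
2. As $u(P)\to\infty$ with $P\in\Pi$, the functions whose graphs are $\phi_P(E)$ and $\phi_P(\Pi)$ both tend to $0$ in $C^k$ on the unit disc, for every $k$.

Thus $E$ approaches $\Pi$ with all derivatives, measured by $g$ in the universal cover.

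**Theorem** ([CHR, Theorem 1.1]). *Let $\Sigma$ be a properly immersed minimal surface of finite topology in $N$ or in $M\times\mathbb S^1$. Then $\Sigma$ has finite total curvature,*
$$\int_\Sigma K\,dA=2\pi\chi(\Sigma),$$
*and each end of $\Sigma$ is smoothly asymptotic to a standard end.*

The surface need not be embedded or orientable.

### Previous proofs

The proof in [CHR] first traps each end between two standard ends, using several families of minimal barriers. It then shows, for each type of end, that the end is a Killing graph. This uses the Dragging Lemma, foliations by compact minimal annuli, Scherk-type graphs and a parity argument. Curvature estimates for stable surfaces finish the proof.

Meeks and Ramos [MR] gave a second proof in $N$, which also covers constant mean curvature less than $1$. Their route to the curvature formula is short: they integrate the Laplacian of $u$ to get finite area, and then use a theorem of Huber. Their description of the ends needs a separate argument, beginning with a bound on the second fundamental form. In $M\times \mathbb S^1$ the area can be infinite, and their general curvature formula requires the hypothesis that the injectivity radius function of $\Sigma$ is bounded.

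Hauswirth and Menezes [HM] study ends in $M\times\mathbb S^1$ in conformal coordinates. They assume finite total curvature, and they use the Trapping Theorem of [CHR].

### What is new

The proof is new. It rests on inequality (4) below, which I have not found in the literature.

Sections 2–5 contain the whole proof. They use no comparison surfaces, trapping, dragging, stability or Huber theory, and no prior bound on the second fundamental form. The main estimates are the same for both ambient spaces and all types of end. The curvature formula, the fact that ends are homotopically nontrivial, and the limiting tangent planes all follow from one statement, Lemma 4. Section 6, which is not needed for the Theorem, recovers the Trapping Theorem as a consequence.

Some ingredients are borrowed. Lemma 1 is a version of the area computation in [MR]. The holomorphic height differential is used in [HM]. Rescaling a metric by a power of a positive supersolution is a familiar device for stable minimal surfaces [FC].

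### Classical tools

Besides the uniformization of annuli and the Gauss–Bonnet formula, we use four textbook facts. Write $z=s+i\theta$ and $\bar\partial=\frac12(\partial_s+i\partial_\theta)$. The operators $\nabla$ and $\Delta$ are Euclidean.

* **Ahlfors' Schwarz lemma** [A]. If $\mu>0$ is smooth on the half-plane $\{s>0\}$ and $\Delta\log\mu\ge\mu^2$, then $\mu\le1/s$.
* **Three circles** [R, §2.6]. If $\psi$ is subharmonic and $2\pi$-periodic in $\theta$, then $\max_\theta\psi(s,\theta)$ is convex in $s$.
* **Cauchy–Pompeiu formula** [H, §1.2]. If $\Phi$ is $C^1$ on a closed disc $D$, then at interior points
$$\Phi(z)=\frac1{2\pi i}\int_{\partial D}\frac{\Phi(\zeta)}{\zeta-z}\,d\zeta-\frac1\pi\iint_D\frac{\bar\partial\Phi(\zeta)}{\zeta-z}\,d^2\zeta .$$
* **Interior regularity** [GT, Chapters 6 and 13]. If a family of smooth solutions of one scalar quasilinear elliptic equation with smooth coefficients is bounded in $C^1$ on a disc, then it is bounded in every $C^k$ on each smaller concentric disc.

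## 2. The conformal factor of an end

Fix an end of $\Sigma$. By properness, it is represented by an annulus lying in one cusp, on which $u\ge1$ and $u\to\infty$. Parametrize a subend conformally by $[0,R)\times\mathbb R/2\pi\mathbb Z$, where $0<R\le\infty$ and $u\to\infty$ uniformly as $s\to R$.

Lift this parametrization to a map $X=(u,x,t)$ of $[0,R)\times\mathbb R$. There is a vector $\gamma=2\pi(v,w)\in\Lambda$, not yet known to be nonzero, such that
$$u,\qquad x-v\theta,\qquad t-w\theta$$
are $2\pi$-periodic in $\theta$. We write $\langle\psi\rangle(s)$ for the mean of a periodic function $\psi$ over the circle $s=\text{const}$.

Let $\lambda^2|dz|^2$ be the induced metric, and put $\rho=e^{-u}|\nabla x|$. Since $X$ is conformal, and $u$ and $t$ are 1-Lipschitz for $g$,
$$|\nabla u|^2+\rho^2+|\nabla t|^2=2\lambda^2,\qquad |\nabla u|\le\lambda,\qquad|\nabla t|\le\lambda. \tag{1}$$

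A conformal minimal immersion is harmonic. The Euler–Lagrange equations of the energy $\iint\big(|\nabla u|^2+e^{-2u}|\nabla x|^2+|\nabla t|^2\big)$ are
$$\Delta u=-\rho^2,\qquad \operatorname{div}(e^{-2u}\nabla x)=0,\qquad\Delta t=0. \tag{2}$$

The ambient sectional curvature is nonpositive, so the Gauss equation gives $K\le0$. That is,
$$\Delta\log\lambda=-K\lambda^2\ge0. \tag{3}$$

**Lemma 1.** *We have $R=\infty$ and $\int_0^\infty\langle\rho^2\rangle\,ds<\infty$.*

*Proof.* By (2), $\langle u\rangle''=-\langle\rho^2\rangle$. So $\langle u\rangle$ is concave, and it tends to $+\infty$ as $s\to R$. This forces $R=\infty$ and $\langle u\rangle'\ge0$. Hence $\int_0^\infty\langle\rho^2\rangle\,ds\le\langle u\rangle'(0)$. ∎

From now on, limits and the symbols $o$, $O$ refer to $s\to\infty$ and are uniform in $\theta$, unless stated otherwise.

**Lemma 2.** *The function $\lambda$ is bounded.*

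*Proof.* By (1)–(3) and $u\ge1$,
$$\Delta\log\frac\lambda u\ \ge\ -\Delta\log u\ =\ \frac{\rho^2}{u}+\frac{|\nabla u|^2}{u^2}\ \ge\ \frac{2\lambda^2-|\nabla t|^2}{u^2}\ \ge\ \Big(\frac\lambda u\Big)^2. \tag{4}$$
Ahlfors' lemma gives $\lambda\le u/s$. In particular $u_s\le u/s$, so $u/s$ is nonincreasing in $s$. For $s\ge1$ we obtain $\lambda\le u/s\le\max_\theta u(1,\theta)$. ∎

Put $L(s)=\max_\theta\lambda(s,\theta)$.

**Lemma 3.** *The function $L$ is nonincreasing, $\log L(s)=o(s)$, and $L(s-r)/L(s)\to1$ for each fixed $r$.*

*Proof.* By (3) and the three circles theorem, $\log L$ is convex. It is bounded above by Lemma 2, so its right derivative increases to a limit $-\alpha\le0$. If $\alpha>0$, then $|u_s|\le L=O(e^{-\alpha s})$. Then $u$ is bounded, contrary to properness. So $\alpha=0$, and the three assertions follow. ∎

## 3. The differential is almost constant on each circle

Record the components of $X_s-iX_\theta$ in the orthonormal frame $(\partial_u,e^u\partial_x,\partial_t)$:
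$$\Phi=\big(u_s-iu_\theta,\ \ e^{-u}(x_s-ix_\theta),\ \ t_s-it_\theta\big).$$
This vector is periodic in $\theta$, and $|\Phi|=\sqrt2\,\lambda$. The middle equation in (2) reads $\Delta x=2(u_sx_s+u_\theta x_\theta)$, so (2) gives
$$2\bar\partial\Phi=\big(-\rho^2,\ \ e^{-u}(u_s-iu_\theta)(x_s+ix_\theta),\ \ 0\big).$$
The right side has norm $\rho\,(\rho^2+|\nabla u|^2)^{1/2}$. By (1),
$$|\bar\partial\Phi|\le\lambda\rho. \tag{5}$$

Since $\rho$ is square integrable, $\Phi$ is nearly holomorphic far out on the end. We can therefore imitate the proof of Liouville's theorem.

**Lemma 4.** *We have*
$$\max_{\theta,\theta'}|\Phi(s+i\theta)-\Phi(s+i\theta')|=o(L(s)).$$
*In particular, $\lambda/L\to1$.*

*Proof.* Fix $r\ge2\pi$. Let $D$ be the disc of radius $r$ centred at the real point $s>r$, and let $z=s+i\theta$ with $|\theta|\le\pi$. On $D$ we have $\lambda\le L(s-r)$.

Subtract the Cauchy–Pompeiu formulas at $z$ and at $s$. On $\partial D$ the two kernels differ by at most $2\pi/r^2$. In the area integrals use (5) and Hölder's inequality, noting that $1/|\zeta|$ is locally in $L^{3/2}$. This gives
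$$|\Phi(z)-\Phi(s)|\le L(s-r)\Big(\frac{2\sqrt2\,\pi}{r}+C_r\|\rho\|_{L^3(D)}\Big),$$
where $C_r$ depends only on $r$.

The periodic function $\rho$ is bounded by (1) and Lemma 2, and it is square integrable on the half-cylinder by Lemma 1. So $\|\rho\|_{L^3(D)}\to0$. By Lemma 3,
$$\limsup_{s\to\infty}\ \max_{|\theta|\le\pi}\frac{|\Phi(s+i\theta)-\Phi(s)|}{L(s)}\le\frac{2\sqrt2\,\pi}r .$$
Now let $r\to\infty$. The last assertion follows from $|\Phi|=\sqrt2\,\lambda$. ∎

## 4. The total curvature

The function $m=\langle\log\lambda\rangle$ is convex by (3). By Lemmas 3 and 4, $m=\log L+o(1)=o(s)$. Hence $m'(s)\to0$.

Cut each of the finitely many ends along its circle with parameter $s$, and let $\Sigma_s$ be the remaining compact surface. On each boundary circle, $k_g\,d\ell=\partial_s\log\lambda\;d\theta$. The Gauss–Bonnet formula gives
$$\int_{\Sigma_s}K\,dA=2\pi\chi(\Sigma)-2\pi\sum_{\text{ends}}m'(s)\ \longrightarrow\ 2\pi\chi(\Sigma).$$
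Since $K\le0$, monotone convergence shows that $K$ is integrable and that $\int_\Sigma K\,dA=2\pi\chi(\Sigma)$.

## 5. The shape of an end

We first read off the differential of $X$ from its periods and fluxes.

**Lemma 5.** *We have $\gamma\neq0$, the function $t-w\theta$ tends to a constant $t_\infty$, and*
$$(u_\theta,\ e^{-u}x_\theta,\ t_\theta)=(0,\ e^{-u}v,\ w)+o(\lambda), \tag{6}$$
$$(u_s,\ e^{-u}x_s,\ t_s)=(\lambda,\ 0,\ 0)+o(\lambda). \tag{7}$$

*Proof.* By Lemma 4, each real component on the left varies by $o(\lambda)$ on a circle. So it is enough to know its value at one point of each circle.

*The $\theta$-derivatives.* The functions $u_\theta$, $t_\theta-w$ and each component of $x_\theta-v$ have mean zero. Each of them therefore vanishes somewhere on every circle. This gives $u_\theta=o(\lambda)$ and $t_\theta=w+o(\lambda)$. Since $\lambda$ is bounded, $u_\theta\to0$, so $e^{-u}$ is constant on each circle up to a factor $1+o(1)$. Hence also $e^{-u}x_\theta=e^{-u}v+o(\lambda)$. This proves (6). Taking norms in (6), we get
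$$\big(e^{-2u}|v|^2+w^2\big)^{1/2}=(1+o(1))\,\lambda. \tag{8}$$
Since $\lambda>0$, it follows that $\gamma\ne0$.

*The derivative $x_s$.* By (2), the flux $J=\langle e^{-2u}x_s\rangle$ is independent of $s$. Since $|J|^2\le\langle\rho^2\rangle$, Lemma 1 forces $J=0$. So each component of $x_s$ vanishes somewhere on every circle, and $e^{-u}x_s=o(\lambda)$.

*The derivative $t_s$.* The function $t_s-it_\theta$ is holomorphic, periodic and bounded. As a function of $e^{-z}$, it has a removable singularity at $0$. Hence
$$t_s-it_\theta=\beta-iw+O(e^{-s})$$
for some real $\beta$. If $w=0$, then $\lambda\to0$ by (8), so $\beta=0$. If $w\ne0$, then conformality gives
$$0=u_su_\theta+e^{-2u}x_s\cdot x_\theta+t_st_\theta\longrightarrow\beta w,$$
so again $\beta=0$. Thus $\nabla(t-w\theta)=O(e^{-s})$, and $t-w\theta$ tends to a constant. Moreover $t_s=O(e^{-s})=o(\lambda)$, because $\log\lambda=o(s)$.

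*The derivative $u_s$.* Since $X_s$ has length $\lambda$, we now have $|u_s|/\lambda\to1$. So $u_s$ has a fixed sign for large $s$. The sign is positive because $u\to\infty$. This proves (7). ∎

As $\gamma\neq0$, the table in §1 defines $\sigma$, $\eta$ and $\kappa$. It remains to translate Lemma 5 into the two conditions defining a smoothly asymptotic end.

**The end is a graph.** We have $\sigma_s\to0$ and $\sigma_\theta\to b$, where $2\pi b\ne0$ is the $\sigma$-component of $\gamma$. In case (c) this is immediate from (6) and (7). In cases (a) and (b) it follows from the same formulas, because $e^u\lambda\to|v|$ by (8).

For large $s$ we have $u_s>0$. So every sufficiently high level set of $u$ is a periodic curve $s=s(\theta)$. Along these curves,
$$\frac{d\sigma}{d\theta}=\sigma_\theta-\sigma_s\frac{u_\theta}{u_s}=b+o(1).$$
Thus $\sigma$ maps each sufficiently high level curve bijectively onto $\mathbb R$. The Jacobian of $(u,\sigma)$ is $u_s\,d\sigma/d\theta\neq0$. So for large $u_1$, the map $(u,\sigma)$ is a diffeomorphism from $\{u\ge u_1\}$ onto $[u_1,\infty)\times\mathbb R$. Hence $X$ embeds $\{u\ge u_1\}$ as a $\gamma$-invariant graph $E=\{\eta=F(u,\sigma)\}$, and the corresponding subend is $E/\mathbb Z\gamma$.

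**The graph approaches a standard end.** Put $f=\eta-\kappa\sigma$, a $\gamma$-invariant function, and let $\Pi=\{f=c\}$. In case (b) take $c=t_\infty$. In cases (a) and (c) any $c$ will do. For $P\in\Pi$, let $G_P$ be the function whose graph is $\phi_P(E)$. Consider it on the disc of radius $2$ about the origin, and let $u(P)\to\infty$.

First, $\nabla G_P\to0$ uniformly. Indeed, $\phi_P$ preserves the frame $(\partial_u,e^u\partial_x,\partial_t)$. In this frame, by (6)–(8), $X_s/\lambda$ and $X_\theta/\lambda$ tend to unit vectors in the $u$-direction and the $\sigma$-direction. On $\{|u|\le2\}$, the frame differs from the coordinate frame by factors between $e^{-2}$ and $e^2$.

Second, $G_P(0)\to0$. To see this, evaluate $f$ at the point of $E$ lying over $P$. In case (b), $G_P(0)=f-c=t-t_\infty\to0$. In cases (a) and (c), $G_P(0)=e^{-u}(f-c)$. Here (7) gives $f_s=o(e^u\lambda)=o\big((e^u)_s\big)$, and integrating in $s$ gives
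$$f=o(e^u). \tag{9}$$

So $G_P\to0$ in $C^1$. The maps $\phi_P$ are isometries, so all the $G_P$ solve the same equation, the minimal graph equation of $g$. By interior regularity and the Arzelà–Ascoli theorem, $G_P\to0$ in every $C^k$ on the unit disc. Finally, $\phi_P(\Pi)$ is the graph of $e^{-u(P)}\kappa\sigma$, which also tends to $0$ in every $C^k$.

This completes the proof of the Theorem. ∎

## 6. A complement: trapping

In cases (a) and (c), all the planes $\{f=c\}$ are asymptotic to one another in the metric $g$. The next proposition singles out one of them. It contains the Trapping Theorem of [CHR], which says that $f$ is bounded on the end.

**Proposition.** *The function $f=\eta-\kappa\sigma$ has a finite limit along the end.*

*Proof.* Case (b) is part of Lemma 5. In cases (a) and (c), equations (2) give
$$\Delta f=2\nabla u\cdot\nabla f+2\kappa\,\nabla u\cdot\nabla t .$$

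The last term occurs only in case (c). To estimate it, let $n=(n_u,n_x,n_t)$ be the unit normal of the surface in our orthonormal frame. Let $\nu$ be the unit normal of the planes $\{f=\text{const}\}$. Then $\nabla u\cdot\nabla t=-\lambda^2n_un_t$. Since $\nu\perp\partial_u$,
$$n_u^2\le1-g(n,\nu)^2=\frac{|\nabla f|^2}{\lambda^2(e^{2u}+\kappa^2)}.$$
So $|\nabla u\cdot\nabla t|\le\lambda e^{-u}|\nabla f|$. By (7), in both cases there is an $s_1$ such that, for $s\ge s_1$,
$$\nabla u\ne0,\qquad|\Delta f-2\nabla u\cdot\nabla f|\le\tfrac12|\nabla u|\,|\nabla f|. \tag{10}$$

Let $\varepsilon>0$. At a critical point of $\pm f-\varepsilon e^u$ in $\{s>s_1\}$, (10) and (2) give
$$\Delta(\pm f)\ge\tfrac32\varepsilon e^u|\nabla u|^2>\Delta(\varepsilon e^u).$$
So $\pm f-\varepsilon e^u$ has no interior maximum there. By (9), it tends to $-\infty$. Letting $\varepsilon\to0$, we find that for each $S\ge s_1$, the values of $f$ on $\{s\ge S\}$ lie between its minimum and maximum on $\{s=S\}$. Thus $f$ is bounded, and $a(s)=\min_\theta f(s,\theta)$ is nondecreasing for $s\ge s_1$, with a finite limit $c$.

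By (10) and Lemma 2, $\Delta f=B\cdot\nabla f$ for a bounded vector field $B$. Harnack's inequality [GT, §8.8] bounds the maximum of a nonnegative solution on the middle circle of $(s-1,s+1)\times\mathbb R/2\pi\mathbb Z$ by $C$ times its minimum there, with $C$ depending only on $\sup|B|$. Applied to $f-a(s-1)$, it gives
$$\max_\theta f(s,\theta)-a(s-1)\le C\big(a(s)-a(s-1)\big)\to0 .$$
Hence $f\to c$. ∎
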